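\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\title[Critical thresholds by explicit integration]{Critical thresholds for nonlocal traffic flow models by explicit integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\pa{\partial}
\def\rhob{\widetilde{\rho}}
\def\R{\mathbb{R}}
\def\rhoM{\rho_M}
\def\rhoc{\rho_c}
\def\Tm{T_{\max}}

\begin{document}

\begin{abstract}
We consider traffic flow models with a concave-convex flux and an Arrhenius slowdown factor of infinite look-ahead distance. Hamori and Tan proved that two threshold functions divide the smooth initial data into those with a global smooth solution and those that form a shock of one of two types. We give a short, self-contained proof of this theorem. The velocity of the cars is constant along characteristics, so the characteristic system can be integrated, and the three cases are read off from one formula for the Jacobian. The proof also gives both thresholds in closed form for every flux, and the exact lifespan of the solution.
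\end{abstract}

\maketitle

\section{Introduction}

Macroscopic models describe the traffic on a road by a density $\rho=\rho(t,x)\in[0,1]$. In the simplest of them, cars move at a speed $u(\rho)$ that decreases with the density and vanishes at $\rho=1$. This gives the conservation law
\begin{equation}\label{eq:local}
 \pa_t\rho+\pa_x(f(\rho))=0,\qquad f(\rho)=\rho u(\rho).
\end{equation}
The choice $u=1-\rho$ is due to Lighthill and Whitham \cite{LW} and to Richards \cite{Ri}. It is the case $J=1$ of the family of Pipes \cite{Pi},
\begin{equation}\label{eq:fJ}
 f_J(\rho)=\rho(1-\rho)^J,\qquad J>0,
\end{equation}
whose members with $J>1$ turn convex at high density. Following \cite{HT}, we allow any flux $f\in C([0,1])\cap C^\infty([0,1))$ such that, for some $\rhoc\in(0,1]$,
\begin{equation}\label{eq:f}
\begin{gathered}
 f(0)=f(1)=0,\qquad f'(0)>0,\qquad f>0\ \text{ on }(0,1),\\
 f''<0\ \text{ on }[0,\rhoc),\qquad f''>0\ \text{ on }(\rhoc,1).
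\end{gathered}
\end{equation}
In \cite{HT} the positivity of $f$ comes from the standing assumption that $u$ is decreasing; see also Remark \ref{rmk:sign}.

Sopasakis and Katsoulakis \cite{SK} modified \eqref{eq:local} by a factor that slows cars down according to the traffic in front of them. When drivers see the whole road ahead, the model is
\begin{equation}\label{eq:main}
 \pa_t\rho+\pa_x\big(f(\rho)e^{-\rhob}\big)=0,\qquad \rhob(t,x)=\int_x^\infty\rho(t,z)\,dz.
\end{equation}
We take initial data with
\begin{equation}\label{eq:data}
 \rho_0\in L^1_+\cap H^k(\R),\qquad k>\tfrac32,\qquad \rho_0\le\rhoM<1.
\end{equation}
A \emph{solution} on $[0,T]$ is a function $\rho\in C([0,T];L^1_+\cap H^k(\R))$ with values in $[0,1]$ that satisfies \eqref{eq:main} in distributions and starts from $\rho_0$. It \emph{blows up} at a finite time $T$ if $[0,T)$ is its maximal interval of existence.

For a finite look-ahead distance, sufficient conditions for blowup were found by Lee and Liu \cite{LL}, by Lee \cite{Le} for a concave-convex flux, and recently by Chen, Luo and Yin \cite{CLY}. For \eqref{eq:main} the answer is sharp. Lee and Tan \cite{LT} found the critical threshold for the flux $f_1$, and Hamori and Tan \cite{HT} treated the whole class \eqref{eq:f}. The purpose of this paper is to give a simpler proof of their two theorems, \cite[Theorems 1.1 and 1.2]{HT}. The first is about concave fluxes.

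\begin{theorem}\label{thm:concave}
Let $f$ satisfy \eqref{eq:f} with $\rhoc=1$. There is a function $\sigma:[0,1]\to[0,\infty)$ such that the following holds for every $\rho_0$ as in \eqref{eq:data}.
\begin{itemize}
\item If $\rho_0'(x)\le\sigma(\rho_0(x))$ for all $x\in\R$, then \eqref{eq:main} has a unique solution on $[0,T]$ for every $T>0$.
\item If $\rho_0'(x_0)>\sigma(\rho_0(x_0))$ for some $x_0\in\R$, then the solution blows up at a finite time $T_*$, and
\[\lim_{t\to T_*-}\pa_x\rho(t,x)=+\infty\quad\text{for some }x\in\R.\]
\end{itemize}
\end{theorem}

The second, which is the main one, is about fluxes with an inflection point.

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{eq:f} with $\rhoc<1$. There are functions $\sigma:[0,1]\to[0,\infty)$ and $\gamma:(\rhoc,1)\to\R$ such that, with $\gamma=-\infty$ on $[0,\rhoc]$, the following holds for every $\rho_0$ as in \eqref{eq:data}.
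\begin{itemize}
\item \emph{(Subcritical data.)} If
\[\gamma(\rho_0(x))<\rho_0'(x)\le\sigma(\rho_0(x))\quad\text{for all }x\in\R,\]
then \eqref{eq:main} has a unique solution on $[0,T]$ for every $T>0$.
\item \emph{(Type I supercritical data.)} If $\rho_0'(x_0)>\sigma(\rho_0(x_0))$ for some $x_0$, then the solution blows up no later than a finite time $T_*$ determined by $x_0$. Unless it blows up before $T_*$,
\[\lim_{t\to T_*-}\pa_x\rho(t,x)=+\infty\quad\text{for some }x\in\R.\]
\item \emph{(Type II supercritical data.)} If $\rho_0'(x_0)\le\gamma(\rho_0(x_0))$ for some $x_0$, then the same conclusion holds with $-\infty$ in place of $+\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The time $T_*$ is given by \eqref{eq:time}, and the lifespan of the solution is the least of these times over all supercritical points $x_0$. The limits are taken at a fixed location $x$.
\end{remark}

In \cite{HT} the thresholds are defined through a differential equation, and are computed for the fluxes $f_J$. Our proof computes them for every flux.

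\begin{theorem}\label{thm:explicit}
The thresholds in Theorems \ref{thm:concave} and \ref{thm:main} are
\[
 \sigma(\rho)=\frac{\rho^2f(\rho)}{f(\rho)-\rho f'(\rho)},\qquad
 \gamma(\rho)=\frac{\rho f(\rho)(\rho-\rho_e)}{f(\rho)+(\rho_e-\rho)f'(\rho)},
\]
on $(0,1)$ and $(\rhoc,1)$ respectively, where $\rho_e=\rhoc-f(\rhoc)/f'(\rhoc)$. For $f=f_J$ these reduce to the formulas of \cite[Theorem 1.3]{HT},
\[
 \sigma_J(\rho)=\frac{\rho(1-\rho)}{J}\quad(J>0),\qquad
 \gamma_J(\rho)=\frac{\rho^2(1-\rho)\big(\rho-\frac{4J}{(J+1)^2}\big)}{J\big(\rho-\frac2{J+1}\big)^2}\quad(J>1).
\]
\end{theorem}

In particular, neither threshold escapes to $+\infty$ at a density below $1$, a possibility left open in \cite[Remark 4.1]{HT}.

The proof in \cite{HT}, which is the only earlier one that we know, has three parts. Energy and commutator estimates give a continuation criterion. The thresholds are then constructed as solutions of a Riccati equation with singular initial conditions. Finally, each region of the $(\rho,\pa_x\rho)$-plane is handled by a comparison argument. We replace all three by solving the equation. The velocity $u(\rho)e^{-\rhob}$ is constant along each characteristic, so $1/\rho$ is an affine function of time there. The solution stays smooth exactly as long as the characteristic map has a positive Jacobian, and formula \eqref{eq:jac} shows when that is. We use no result of \cite{HT} or \cite{LT}. Beyond elementary analysis, we need only interpolation and the product and composition rules in Sobolev spaces.

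Several ingredients have earlier sources. Writing a traffic model as a Hamilton--Jacobi equation for the cumulative number of cars is standard \cite{Ne}, and Lemma \ref{lem:strip} is the usual compatibility step in the method of characteristics \cite[Section 3.2]{Ev}. The velocity is a Riemann invariant of the Aw--Rascle--Zhang system \cite{AR,Zh}. Closest to our starting point, Hamori and Tan \cite[Section 3.1]{HT2} compute the derivative of the velocity along characteristics in a nonlocal version of that system, in order to prove a maximum principle. Their expression vanishes for the kernel in \eqref{eq:main}. As far as we know, this fact has not been used to integrate \eqref{eq:main} or to find its thresholds. Like \cite{LT,HT}, we rely on the infinite look-ahead distance.

Section \ref{sec:lwp} constructs the solution and identifies its lifespan. Section \ref{sec:thresholds} computes the Jacobian and the thresholds. Section \ref{sec:global} decides when the Jacobian vanishes and proves Theorems \ref{thm:concave} and \ref{thm:main}.

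\section{Local wellposedness and a regularity criterion}\label{sec:lwp}

The function $u(r)=f(r)/r$ is smooth and positive on $[0,1)$, with $u(0)=f'(0)$. Let $v_0=u(\rho_0)e^{-\rhob_0}$ be the initial velocity. For all $t\ge0$ and $y\in\R$, define
\begin{equation}\label{eq:explicit}
 R=\frac{\rho_0(y)}{1+t\rho_0(y)v_0(y)},\qquad
 W=\log\frac{u(R)}{v_0(y)},\qquad
 X=y+\int_0^tf'(R)e^{-W}\,ds.
\end{equation}
Subscripts $t$ and $y$ will denote partial derivatives. Since $\rho_0\in C^1$, these three functions and their $t$-derivatives are $C^1$. Also $0\le R\le\rhoM$, and $X_t$ is bounded. Set
\[
 \tau(y)=\inf\{t>0:X_y(t,y)=0\}\in(0,\infty],\qquad \Tm=\inf_{y\in\R}\tau(y).
\]

\begin{theorem}\label{thm:lwp}
Assume \eqref{eq:f} and \eqref{eq:data}. Then $\Tm>0$, and $\Tm=\tau(y)$ for some $y$. Equation \eqref{eq:main} has a solution on $[0,T]$ if and only if $T<\Tm$. The solution is unique, and it is given by
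\[\rho(t,X(t,y))=R(t,y).\]
\end{theorem}

\subsection{The characteristic system}
The formulas \eqref{eq:explicit} come from the system
\begin{equation}\label{eq:char}
 X_t=f'(R)e^{-W},\quad R_t=-Rf(R)e^{-W},\quad W_t=\big(f(R)-Rf'(R)\big)e^{-W},
\end{equation}
with initial value $(y,\rho_0(y),\rhob_0(y))$. Indeed, since $f-rf'=-r^2u'$, any solution of \eqref{eq:char} has $(u(R)e^{-W})_t=0$. Hence $u(R)e^{-W}=v_0$ and $R_t=-v_0R^2$, which gives \eqref{eq:explicit}. Conversely, \eqref{eq:explicit} solves \eqref{eq:char}.

\begin{lemma}\label{lem:strip}
For all $t\ge0$ and $y\in\R$,
\begin{equation}\label{eq:strip}
 W_t+RX_t=f(R)e^{-W},\qquad W_y+RX_y=0.
\end{equation}
\end{lemma}
\begin{proof}
The first identity follows from \eqref{eq:char}. The function $Z=W_y+RX_y$ vanishes at $t=0$, and
\[
 Z_t=\big(f(R)e^{-W}\big)_y+R_tX_y-R_yX_t=-f(R)e^{-W}Z.
\]
Hence $Z=0$.
\end{proof}

\subsection{Sobolev regularity}
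We use two standard facts about $H^\ell(\R)$ with $\ell>\frac12$; see \cite[Section 2.8]{BCD} and \cite[Chapters 4 and 5]{RS}.
\begin{itemize}
\item[(S1)] Multiplication is continuous from $H^\ell\times H^s$ to $H^s$ for $0\le s\le\ell$.
\item[(S2)] If $\Phi\in C^\infty(\R)$ and $\Phi(0)=0$, then $g\mapsto\Phi(g)$ maps $H^\ell$ continuously to itself.
\end{itemize}
In (S2) it is enough that $\Phi$ be smooth on a closed interval containing the values of the functions involved, since it can then be extended.

\begin{lemma}\label{lem:sobolev}
We have $R\in C([0,\infty);H^k)$ and $X_y-1\in C([0,\infty);H^{k-1})$.
\end{lemma}
\begin{proof}
The function $E=e^{-\rhob_0}$ is bounded and Lipschitz. Multiplication by $E$ is therefore bounded on $L^2$ and $H^1$, and by interpolation on $H^s$ for $0\le s\le1$. The identity $(Eg)'=E(g'+\rho_0g)$ and (S1) extend this inductively to $0\le s\le k$.

Thus $\rho_0v_0=Ef(\rho_0)\in H^k$, and (S1) and (S2) give the claim for $R$. They also show that $G=u(\rho_0)f'(R)/u(R)-f'(0)$ lies in $C([0,\infty);H^k)$. Since $X_t=E(f'(0)+G)$,
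\[
 X_{ty}=E\big(\rho_0(f'(0)+G)+G_y\big)\in C([0,\infty);H^{k-1}).
\]
Integrating in time proves the claim for $X_y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lwp}}
By Lemma \ref{lem:sobolev} and Sobolev embedding, $X_y\to1$ as $|y|\to\infty$, uniformly on bounded time intervals. So the zeros of $X_y$ in any strip $[0,T]\times\R$ form a compact set, and this set avoids $t=0$. This proves the first two assertions.

\emph{Existence.} Let $T<\Tm$. On $[0,T]\times\R$, the function $X_y$ lies between two positive constants. Hence $X(t,\cdot)$ has an inverse $Y(t,\cdot)$, and $Y$ is $C^1$ in $(t,x)$. Put $\rho=R(t,Y)$ and $w=W(t,Y)$. By the chain rule, \eqref{eq:strip} becomes
\begin{equation}\label{eq:HJ}
 \pa_xw=-\rho,\qquad \pa_tw=f(\rho)e^{-w}.
\end{equation}
The difference $W-\rhob_0=\log(u(R)/u(\rho_0))$ tends to $0$ as $|y|\to\infty$. So $w=\rhob$, the total mass is conserved, and \eqref{eq:HJ} implies \eqref{eq:main}. As $\rho$ is nonnegative and continuous with constant mass, Scheff\'e's lemma gives $\rho\in C([0,T];L^1_+)$.

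For the $H^k$ regularity we change variables in the usual way (compare \cite{IKT}). Write $k=n+s$ with $n$ an integer and $0\le s<1$, and let $D=X_y^{-1}\pa_y$. By (S2), $X_y^{-1}-1\in C([0,T];H^{k-1})$. By (S1) and the chain rule, for $0\le j\le n$,
\[
 D^jR\in C([0,T];H^{k-j}),\qquad \pa_x^j\rho=(D^jR)(t,Y).
\]
The operators $g\mapsto g\circ Y(t,\cdot)$ are uniformly bounded on $L^2$ and $H^1$, hence on $H^s$. For $g\in C_c^\infty$, the map $t\mapsto g\circ Y(t,\cdot)$ is continuous in $H^1$. By density, the operators are strongly continuous in $t$ on $H^s$. Therefore $\pa_x^j\rho\in C([0,T];H^s)$ for $0\le j\le n$, that is, $\rho\in C([0,T];H^k)$.

\emph{Uniqueness and maximality.} Let $\rho$ be any solution on $[0,T]$, and suppose first that $\sup\rho<1$. Then $\rho$ is $C^1$ and $\pa_x\rho$ is bounded. Integrating \eqref{eq:main} over $(x,\infty)$ gives \eqref{eq:HJ} with $w=\rhob$. The field $f'(\rho)e^{-\rhob}$ and its $x$-derivative are bounded and continuous, so its flow consists of $C^1$ diffeomorphisms with positive derivative. By \eqref{eq:main} and \eqref{eq:HJ}, this flow and the values of $\rho$ and $\rhob$ along it solve \eqref{eq:char}. They thus equal $X$, $R$ and $W$. This determines $\rho$ and shows that $X_y>0$ on $[0,T]\times\R$, so $T<\Tm$.

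The same argument gives $\rho\le\rhoM$ on every interval $[0,T']$ on which $\sup\rho<1$. Since $\|\rho(t,\cdot)\|_{L^\infty}$ is continuous in $t$, it cannot reach $1$. So the assumption $\sup\rho<1$ always holds. \qed

\section{Critical thresholds}\label{sec:thresholds}

Let $p(r)=f(r)-rf'(r)=-r^2u'(r)$. This function is positive on $(0,1)$. For $r\le\rhoc$, this is because $p(0)=0$ and $p'=-rf''$. For $\rhoc\le r<1$, convexity and $f(r)>0=f(1)$ give $f'(r)<0$, so again $p(r)>0$.

\subsection{The threshold $\sigma$ and the Jacobian}
For $0<r<1$ define
\begin{equation}\label{eq:sigma}
 \sigma(r)=-\frac{ru(r)}{u'(r)}=\frac{r^2f(r)}{p(r)}>0,\qquad
 h(r)=\frac{\sigma(r)}{r^3}-\frac1r=\frac{f'(r)}{p(r)},
\end{equation}
and set $\sigma(0)=\sigma(1)=0$. Since $h'=ff''/p^2$ and $f'(0)>0=p(0)$,
\begin{equation}\label{eq:h}
 h(0+)=+\infty,\qquad h'<0\ \text{ on }(0,\rhoc),\qquad h'>0\ \text{ on }(\rhoc,1).
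\end{equation}
The function $\sigma$ detects the sign of $v_0'$. Indeed, the continuous function $q=v_0'/v_0$ satisfies
\begin{equation}\label{eq:q}
 q=\frac{\rho_0}{\sigma(\rho_0)}\big(\sigma(\rho_0)-\rho_0'\big)\qquad\text{wherever }\rho_0>0.
\end{equation}

\begin{proposition}\label{prop:jac}
Fix $y\in\R$, and evaluate $\rho_0$ and $q$ at $y$. If $\rho_0=0$, then $X_y=1$ for all $t\ge0$. If $\rho_0>0$, then for all $t\ge0$,
\begin{gather}
 R_y=\sigma(R)\Big(X_y-\frac qR\Big),\label{eq:slope}\\
 \frac{\sigma(R)}{R^2}\,X_y=B(R),\qquad\text{where}\quad
 B(r)=\frac{\sigma(\rho_0)}{\rho_0^2}+q\big(h(r)-h(\rho_0)\big).\label{eq:jac}
\end{gather}
\end{proposition}
\begin{proof}
A zero of $\rho_0$ is a minimum, so $\rho_0'=v_0'=0$ there. Then $R_y=W_y=0$ by \eqref{eq:explicit}, and so $X_{ty}=0$.

Let $\rho_0>0$. The formula for $W$ gives $W_y=-RR_y/\sigma(R)-q$, and \eqref{eq:slope} follows from $W_y=-RX_y$. Next, differentiate $1/R=1/\rho_0+tv_0$ in $y$:
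\[
 \frac{R_y}{R^2}=\frac{\rho_0'}{\rho_0^2}-qtv_0=\frac{\rho_0'}{\rho_0^2}+\frac q{\rho_0}-\frac qR.
\]
Combined with \eqref{eq:slope}, this gives
\[
 \frac{\sigma(R)}{R^2}\,X_y-qh(R)=\frac{R_y}{R^2}+\frac qR=\frac{\rho_0'}{\rho_0^2}+\frac q{\rho_0}.
\]
The right side does not depend on $t$. Evaluating the left side at $t=0$ yields \eqref{eq:jac}.
\end{proof}

\subsection{The threshold $\gamma$}
For $\rhoc<r<1$ define
\begin{equation}\label{eq:gamma}
 \gamma(r)=\sigma(r)-\frac{\sigma(r)^2}{r^3\big(h(r)-h(\rhoc)\big)},
\end{equation}
and set $\gamma=-\infty$ on $[0,\rhoc]$. By \eqref{eq:h}, $\gamma<\sigma$. The definition is chosen so that, by \eqref{eq:q},
\begin{equation}\label{eq:Bc}
 B(\rhoc)=\frac{\rho_0\big(h(\rho_0)-h(\rhoc)\big)}{\sigma(\rho_0)}\,\big(\rho_0'-\gamma(\rho_0)\big)\qquad\text{if }\rho_0>\rhoc.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The formula for $\sigma$ is \eqref{eq:sigma}. Since $h(\rhoc)=-1/\rho_e$, we have $h-h(\rhoc)=(p+\rho_ef')/(\rho_ep)$, and \eqref{eq:gamma} becomes
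\[
 \gamma=\sigma\Big(1-\frac{\rho_ef}{r(p+\rho_ef')}\Big)=\frac{rf\,(r-\rho_e)}{p+\rho_ef'}.
\]
For $f=f_J$ we have $p=Jr^2(1-r)^{J-1}$. If $J>1$, then also $\rhoc=2/(J+1)$, $\rho_e=4J/(J+1)^2$ and $p+\rho_ef'=J(1-r)^{J-1}(r-\rhoc)^2$. Substitution gives $\sigma_J$ and $\gamma_J$.
\end{proof}

\begin{remark}
These are the same functions as in \cite{HT}. Let $d=R_y/X_y$ be the slope of the density along a characteristic. By Proposition \ref{prop:jac}, either $d=\sigma(R)$ at all times, or
\[
 \frac{\sigma(R)^2}{R^3(\sigma(R)-d)}-h(R)
\]
is constant in time. The graph of $\gamma$ lies in the level set of value $-h(\rhoc)$. So both graphs are trajectories in the $(\rho,d)$-plane. They satisfy $\sigma(0)=0$, $\sigma'(0)=-2f'(0)/f''(0)$ and $\gamma(\rhoc+)=-\infty$, which are the defining conditions in \cite[Theorems 3.1 and 3.2]{HT}.
\end{remark}

\section{Global behavior of solutions}\label{sec:global}

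Call a point $y\in\R$ of \emph{type I} if $\rho_0'(y)>\sigma(\rho_0(y))$, and of \emph{type II} if $\rho_0'(y)\le\gamma(\rho_0(y))$. A zero of $\rho_0$ is of neither type. By \eqref{eq:q} and $\gamma<\sigma$, we have $q<0$ at points of type I and $q>0$ at points of type II.

\begin{theorem}\label{thm:path}
The time $\tau(y)$ is finite if and only if $y$ is of type I or of type II.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:jac}, we may assume that $\rho_0=\rho_0(y)>0$. As $t$ runs through $[0,\infty)$, $R$ runs through $(0,\rho_0]$. By \eqref{eq:jac}, $\tau(y)$ is finite exactly when $B$ has a zero in $(0,\rho_0]$. Note that $B(\rho_0)>0$.

If $q<0$, then $y$ is of type I. In this case $B(0+)=-\infty$ by \eqref{eq:h}, so $B$ has a zero.

If $q\ge0$, then $y$ is not of type I, and by \eqref{eq:h} the minimum of $B$ on $(0,\rho_0]$ is attained at $\min\{\rho_0,\rhoc\}$. So $B$ has a zero exactly when $\rho_0>\rhoc$ and $B(\rhoc)\le0$. By \eqref{eq:Bc}, this says that $y$ is of type II.
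\end{proof}

If $r_*$ is the largest zero of $B$ in $(0,\rho_0(y))$, then \eqref{eq:explicit} gives
\begin{equation}\label{eq:time}
 \tau(y)=\frac1{v_0(y)}\Big(\frac1{r_*}-\frac1{\rho_0(y)}\Big).
\end{equation}

\subsection{The sign of the blowup}
By \eqref{eq:slope}, for $t<\Tm$ and $\rho_0(y)>0$,
\begin{equation}\label{eq:grad}
 \pa_x\rho(t,X(t,y))=\sigma(R)-\frac{q\,\sigma(R)}{R\,X_y}.
\end{equation}
So the slope becomes infinite, with the sign of $-q$, along a characteristic on which $X_y$ reaches zero. We check that the same happens at a fixed location.

\begin{proposition}\label{prop:blow}
Suppose that $\tau(x_0)=\Tm<\infty$, and let $x=X(\Tm,x_0)$. As $t\to\Tm-$, the slope $\pa_x\rho(t,x)$ tends to $+\infty$ if $x_0$ is of type I, and to $-\infty$ if $x_0$ is of type II.
\end{proposition}
\begin{proof}
The map $X(\Tm,\cdot)$ is nondecreasing, and $X(t,y)-y$ is bounded for $t\le\Tm$. Hence $I=\{y:X(\Tm,y)=x\}$ is either $\{x_0\}$ or a compact interval containing $x_0$. In both cases $X_y(\Tm,\cdot)=0$ on $I$. By Theorem \ref{thm:path}, $\rho_0>0$ and $q\ne0$ on $I$, so $q$ has the sign of $q(x_0)$ throughout $I$.

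As $t\to\Tm-$, the point $Y(t,x)$ stays bounded, and all its limit points lie in $I$. Thus, at $(t,Y(t,x))$, the Jacobian $X_y$ tends to $0$ from above, $R$ eventually stays in a compact subset of $(0,1)$, and $q$ eventually stays away from $0$ with the sign of $q(x_0)$. The claim follows from \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:concave} and \ref{thm:main}}
For subcritical data, no point is of type I or II. Then $\Tm=\infty$ by Theorem \ref{thm:path}, and Theorem \ref{thm:lwp} gives the unique global solution.

If $x_0$ is of type I or II, then $T_*=\tau(x_0)$ is finite, and the solution blows up at $\Tm\le T_*$. If $\Tm=T_*$, Proposition \ref{prop:blow} gives the stated limit. This proves Theorem \ref{thm:main}.

When $\rhoc=1$ there are no points of type II. For supercritical data, Theorem \ref{thm:lwp} provides a point $y$ with $\tau(y)=\Tm<\infty$, and this point must be of type I. Proposition \ref{prop:blow} applied to $y$ proves Theorem \ref{thm:concave}, with $T_*=\Tm$. \qed

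\begin{remark}
By \eqref{eq:q}, Theorem \ref{thm:concave} has a simple meaning. For a concave flux, the solution is globally smooth if and only if the initial velocity $v_0$ is nondecreasing.
\end{remark}

\begin{remark}\label{rmk:sign}
Without positivity, the other conditions in \eqref{eq:f} would allow $f$ to change sign, as $\rho(1-\rho)(1-2\rho)$ does. The thresholds still decide global regularity in that case. Let $z<1$ be the first positive zero of $f$. If $\max\rho_0<z$, our proof applies with $z$ in place of $1$ and $\min\{\rhoc,z\}$ in place of $\rhoc$. Otherwise $v_0$, which has a positive limit at $-\infty$, vanishes at the first point where $\rho_0=z$. To the left of that point there is a $y$ with $v_0'(y)<0$, and this is a point of type I with $0<\rho_0(y)<z$. The characteristics starting near $y$ still obey \eqref{eq:explicit}, so no solution reaches the finite time $\tau(y)$.
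\end{remark}

\end{document}
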